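\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conj}{Arnold Conjecture}
\newtheorem*{schauder}{Schauder's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Schauder's Fixed Point Theorem, Gradient Trajectories\\ and the Arnold Conjecture on $T^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Conley and Zehnder, every $1$-periodic Hamiltonian system on $T^{2n}$ has at least $2n+1$ contractible $1$-periodic solutions. We derive this from Schauder's fixed point theorem. The fixed point of an explicit integral operator is a gradient trajectory of the action which meets $2n$ given hyperplanes at prescribed times. If these times are far apart, the trajectory slows down at $2n+1$ different levels, and these converge to distinct critical values. The proof needs no cohomology, Conley index, category, transversality or finite dimensional reduction, and it applies to $C^1$-Hamiltonians.
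\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold and $S^1=\R/\Z$. A function $H:S^1\times M\to\R$ determines a time-dependent vector field by $\omega(X_H,\cdot)=dH$, and with it the equation
\begin{equation}\label{Hamiltonian}
\dot x(t)=X_H(t,x(t)).
\end{equation}
In the 1960s Arnold proposed the following generalisation of the Poincar\'e--Birkhoff theorem.

\begin{conj}
The number of $1$-periodic solutions of \eqref{Hamiltonian} is not less than the minimal number of critical points of a smooth function on $M$.
\end{conj}

\noindent
A counterexample on $S^2\times S^2$ has recently been announced in \cite{Jiao}. On the standard torus $T^{2n}$, where the minimal number is $2n+1$, the conjecture is a theorem of Conley and Zehnder \cite{CZ} (see \cite{Zehnder} for its history). The purpose of this note is to give a simpler proof of their theorem.

Conley and Zehnder reduced the action functional to finite dimensions and estimated the cup-length of the set of bounded gradient trajectories. Chaperon \cite{Chaperon} replaced their reduction by an elementary construction with generating functions. His proof, probably the simplest so far, still needs a Ljusternik--Schnirelman theorem for functions which are quadratic at infinity. Szulkin \cite{Szulkin} treated $C^1$-Hamiltonians by a relative category, and Floer \cite{Floer} and Hofer \cite{Hofer} reached more general manifolds by elliptic methods. Starostka and Waterstraat \cite{SW} worked in the Hilbert space $H^{\frac12}$, using a module structure on the $E$-cohomological Conley index and its invariance under continuation. In each of these proofs the number $2n+1$ comes from the cohomology ring of the torus, which has to be related to the critical points of an indefinite functional.

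Our argument avoids this step. If there are only finitely many periodic solutions, then for each $i=1,\dots,2n$ there is a number $a_i$ which is not the $i$-th coordinate of the mean value of any of them. We look for a negative gradient trajectory of the action whose mean value has $i$-th coordinate $a_i$ at time $iT$. These $2n$ conditions exactly fix the $2n$ constants of integration of the mean value. Hence the trajectory can be written as a fixed point of an integral operator, and Schauder's theorem provides it. For large $T$ it is almost stationary somewhere in each of the $2n+1$ intervals $[iT,(i+1)T]$, $0\le i\le 2n$, and it loses a definite amount of action at each time $iT$, $1\le i\le 2n$. This gives $2n+1$ critical values.

The idea of imposing incidence conditions on a trajectory at widely separated times, and letting it break, comes from cup-length estimates in Floer theory. The closest earlier works are those of Schwarz \cite{Schwarz} and of Albers and Hein \cite{AH}, where the trajectory is obtained from moduli spaces and cup products. The integral operator is of the classical Lyapunov--Perron type, and the analytical setting is the standard one from \cite{HZ}. The abstract multiplicity result that we use is also known, in more general form \cite{Szulkin}. What we contribute, and have not found in the literature, is the observation that on a torus the constrained trajectory comes directly from Schauder's theorem. Apart from calculus, Fourier series and the Arzel\`a--Ascoli theorem, this is the only result that we quote.

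Section 2 states the existence result for trajectories and the resulting bound for the number of critical points. The Arnold conjecture on $T^{2n}$ is deduced in Section 3, and Section 4 contains the proofs of the two statements from Section 2.

\section{Gradient Trajectories and Critical Points}

\subsection{Trajectories through Prescribed Hyperplanes}\label{sec-setting}

Let $E=\R^d\oplus E^+\oplus E^-$ be an orthogonal decomposition of a real Hilbert space, and let $e_1,\dots,e_d$ be the standard orthonormal basis of $\R^d$. We write $P^\pm$ for the orthogonal projections onto $E^\pm$, and we put
\[
x^\pm=P^\pm x,\qquad \xi_i(x)=\ip{x}{e_i},\qquad L=P^+-P^-.
\]
We consider functionals
\[
f(x)=\tfrac12\ip{Lx}{x}-b(x),
\]
where $b\in C^1(E,\R)$ satisfies the following two conditions.
\begin{itemize}
\item[(A1)] $b$ is bounded, and $b(x+z)=b(x)$ for all $x\in E$ and $z\in\Z^d$.
\item[(A2)] $K:=\nabla b$ takes its values in a compact convex set $C\subset E$ with $0\in C$.
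\end{itemize}
Both $f$ and $\nabla f=L-K$ are then invariant under translations by $\Z^d$. By a \emph{trajectory} we mean a $C^1$-curve $u$ in $E$ with $u'=-\nabla f(u)$. Along a trajectory,
\begin{equation}\label{energy}
\frac{d}{ds}f(u(s))=-\norm{\nabla f(u(s))}^2=-\norm{\nabla f(u(s))}\,\norm{u'(s)}.
\end{equation}

\begin{prop}\label{prop-trajectory}
There is a constant $c>0$ with the following property. For all $a_1,\dots,a_d\in\R$ and $T>0$ there is a trajectory $u:[0,(d+1)T]\to E$ such that $|f(u(s))|\le c$ for all $s$ and
\[
\xi_i(u(iT))=a_i,\qquad i=1,\dots,d.
\]
\end{prop}

\subsection{The Number of Critical Points}

Letting $T\to\infty$ in Proposition \ref{prop-trajectory} will give the following bound.

\begin{theorem}\label{thm-estimate}
Suppose that there are $a_1,\dots,a_d\in\R$ such that none of the $d$ hyperplanes $\{\xi_i=a_i\}$ contains a critical point of $f$. Then $f$ has at least $d+1$ critical values.
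\end{theorem}

\noindent
Both statements are proved in Section \ref{sec-proofs}.

\section{The Arnold Conjecture on the Torus $T^{2n}$}

We equip $T^{2n}=\R^{2n}/\Z^{2n}$ with its standard symplectic form and regard a Hamiltonian as a function on $S^1\times\R^{2n}$ which is $\Z^{2n}$-periodic in the second variable. Then \eqref{Hamiltonian} reads
\begin{equation}\label{lifted}
\dot x(t)=J\nabla H(t,x(t)),\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
where $\nabla H$ is the spatial gradient. The contractible $1$-periodic solutions on $T^{2n}$ are the projections of the $1$-periodic solutions of \eqref{lifted} in $\R^{2n}$. Two of the latter have the same projection if and only if they differ by a constant in $\Z^{2n}$.

\begin{theorem}[Strong Arnold conjecture on $T^{2n}$]\label{thm-Arnold}
If $H\in C^1(S^1\times T^{2n},\R)$, then \eqref{Hamiltonian} has at least $2n+1$ contractible $1$-periodic solutions.
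\end{theorem}

\noindent
This contains \cite[Thm.~3.1]{SW}, where $H$ is of class $C^2$. No non-degeneracy is assumed.

\subsection{The Analytical Setting}\label{sec-analytic}

The material of this subsection is standard (cf.\ \cite[Ch.~3]{HZ}), and we include the short proofs. Every $x\in L^2=L^2(S^1,\R^{2n})$ has a Fourier series $x(t)=\sum_{k\in\Z}e^{2\pi ktJ}x_k$ with $x_k\in\R^{2n}$, and $\ip{x}{y}_{L^2}=\sum_k x_k\cdot y_k$. Put $w_0=1$ and $w_k=2\pi|k|$ for $k\ne0$. Then
\[
E=H^{\frac12}(S^1,\R^{2n})=\Big\{x\in L^2:\ \sum_k w_k|x_k|^2<\infty\Big\},\qquad \ip{x}{y}=\sum_k w_k\,x_k\cdot y_k,
\]
is a Hilbert space. The modes $k=0$, $k>0$ and $k<0$ give an orthogonal decomposition $E=\R^{2n}\oplus E^+\oplus E^-$. The inclusion $j:E\to L^2$ is bounded, and its adjoint is given by $(j^*h)_k=h_k/w_k$. The operator $j^*$ is compact, because its truncation to the modes $|k|<m$ has finite rank and differs from it by $w_m^{-1/2}$ in norm.

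We define
\[
b(x)=\int_0^1H(t,x(t))\,dt,\qquad f(x)=\tfrac12\ip{Lx}{x}-b(x).
\]
On smooth loops, $f$ is the classical action $\int_0^1\big(-\frac12J\dot x\cdot x-H(t,x)\big)\,dt$.

\begin{lemma}\label{lem-action}
The functional $b$ is of class $C^1$ and satisfies {\rm(A1)} and {\rm(A2)} with $d=2n$. Every critical point of $f$ is a $1$-periodic $C^1$-solution of \eqref{lifted}.
\end{lemma}

\begin{proof}
Condition (A1) holds as $H$ is bounded and periodic. Let $N(x)(t)=\nabla H(t,x(t))$. Since $\nabla H$ is bounded and uniformly continuous, for each $\delta>0$ there is $c_\delta$ such that $|\nabla H(t,p)-\nabla H(t,q)|\le\delta+c_\delta|p-q|$ for all $t,p,q$. Hence $N:E\to L^2$ is continuous. Its range lies in the closed ball $B\subset L^2$ of radius $\max|\nabla H|$ about $0$. From
\[
b(x+y)-b(x)=\int_0^1\ip{N(x+\tau y)}{y}_{L^2}\,d\tau=\int_0^1\ip{j^*N(x+\tau y)}{y}\,d\tau
\]
we see that $b$ is $C^1$ with $\nabla b=j^*N$. So (A2) holds with $C=\overline{j^*(B)}$.

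Let $x$ be a critical point and $h=N(x)$. The equation $Lx=j^*h$ says that $2\pi k\,x_k=h_k$ for all $k\in\Z$. In particular $h_0=0$, so $y(t)=\int_0^tJh(\tau)\,d\tau$ is a continuous loop, and $y_k=h_k/(2\pi k)=x_k$ for $k\neq0$. Thus $x$ agrees almost everywhere with $y$ plus a constant, and we may take $x$ to be continuous. Then $h$ is continuous, and so $x$ is $C^1$ with $\dot x=Jh$, which is \eqref{lifted}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Arnold}}

We may assume that there are only finitely many contractible $1$-periodic solutions on $T^{2n}$. By Lemma \ref{lem-action}, $f$ then has only countably many critical points. So for each $i$ we can choose $a_i\in\R$ which is not the value of $\xi_i$ at any of them. Theorem \ref{thm-estimate} yields $2n+1$ critical points at which $f$ takes different values. As $f$ is $\Z^{2n}$-invariant, no two of them differ by an element of $\Z^{2n}$. Hence they project to $2n+1$ different contractible $1$-periodic solutions of \eqref{Hamiltonian}.\qed

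\section{Proof of Proposition \ref{prop-trajectory} and Theorem \ref{thm-estimate}}\label{sec-proofs}

We return to the setting of Section \ref{sec-setting}.

\subsection{Proof of Proposition \ref{prop-trajectory}}

We use Schauder's theorem in its most basic form (see \cite[Thm.~11.1]{GT}).

\begin{schauder}
Every continuous map from a non-empty compact convex subset of a Banach space to itself has a fixed point.
\end{schauder}

\noindent
Let $R=\max_{x\in C}\norm{x}$ and $\ell=(d+1)T$. For a continuous curve $u:[0,\ell]\to E$ we define a curve $v=\Gamma u$ by its components
\begin{align*}
\xi_i(v(s))&=a_i+\int_{iT}^s\xi_i\big(K(u(r))\big)\,dr,\qquad i=1,\dots,d,\\
v^+(s)&=P^+\int_0^se^{r-s}K(u(r))\,dr,\\
v^-(s)&=-P^-\int_s^\ell e^{s-r}K(u(r))\,dr.
\end{align*}
Then $v$ is of class $C^1$, and
\begin{equation}\label{linear}
v'=-Lv+K(u),\qquad \xi_i(v(iT))=a_i,\quad i=1,\dots,d.
\end{equation}
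The two exponential weights are positive and have total mass at most $1$. As $C$ is closed, convex and contains $0$, the last two integrals lie in $C$. Consequently $\norm{v^\pm(s)}\le R$, and $\norm{v'(s)}\le3R$ by \eqref{linear}. Moreover, $v$ takes its values in the compact convex set
\[
D=Q+P^+(C)-P^-(C),\qquad\text{where}\quad Q=\prod_{i=1}^d[a_i-\ell R,\,a_i+\ell R]\subset\R^d.
\]
Let $X$ be the set of all $3R$-Lipschitz curves $[0,\ell]\to D$. It is non-empty and convex, and it is compact in the supremum norm by the Arzel\`a--Ascoli theorem. We have just seen that $\Gamma(X)\subset X$, and $\Gamma$ is continuous on $X$ because $K$ is uniformly continuous on $D$. Hence $\Gamma$ has a fixed point $u$.

By \eqref{linear}, $u$ is a trajectory with $\xi_i(u(iT))=a_i$. Since $\norm{u^\pm(s)}\le R$, we have $|f(u(s))|\le\frac12R^2+\sup|b|$, and this bound depends neither on $T$ nor on the $a_i$.\qed

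\subsection{Proof of Theorem \ref{thm-estimate}}

We begin with the usual compactness property.

\begin{lemma}\label{lem-PS}
If $\nabla f(x_m)\to0$, then there are $z_m\in\Z^d$ such that a subsequence of $x_m+z_m$ converges to a critical point of $f$.
\end{lemma}

\begin{proof}
By (A2), $x_m^+-x_m^-=\nabla f(x_m)+K(x_m)$ converges along a subsequence, and hence so do $x_m^+$ and $x_m^-$. Choose $z_m$ such that the $\R^d$-component of $x_m+z_m$ lies in $[0,1]^d$. Then $x_m+z_m$ converges along a further subsequence, and the limit is critical as $\nabla f$ is continuous and $\Z^d$-invariant.
\end{proof}

\noindent
It follows that there is $\varepsilon>0$ such that, for $i=1,\dots,d$,
\begin{equation}\label{slab}
|\xi_i(x)-a_i|\le\varepsilon\quad\Longrightarrow\quad\norm{\nabla f(x)}\ge\varepsilon .
\end{equation}
Otherwise there would be an index $i$ and a sequence with $\xi_i(x_m)\to a_i$ and $\nabla f(x_m)\to0$. Lemma \ref{lem-PS} would give a critical point $p$ with $\xi_i(p)\in a_i+\Z$, and an integer translate of $p$ would be a critical point in $\{\xi_i=a_i\}$.

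Now let $T>2c/\varepsilon^2$, and let $u$ be a trajectory as in Proposition \ref{prop-trajectory}. By \eqref{energy} and the mean value theorem, for each $i=0,\dots,d$ there is $s_i\in(iT,(i+1)T)$ such that $p_i^T:=u(s_i)$ satisfies
\begin{equation}\label{slow}
\norm{\nabla f(p_i^T)}^2=\frac{f(u(iT))-f(u((i+1)T))}{T}\le\frac{2c}{T}<\varepsilon^2 .
\end{equation}
Let $1\le i\le d$. We have $\xi_i(u(iT))=a_i$, whereas $|\xi_i(u(s_i))-a_i|>\varepsilon$ by \eqref{slab} and \eqref{slow}. So there is a first time $\sigma\in(iT,s_i)$ at which $|\xi_i(u(\sigma))-a_i|=\varepsilon$. On $[iT,\sigma]$ the curve $u$ has length at least $\varepsilon$, and $\norm{\nabla f(u)}\ge\varepsilon$ there by \eqref{slab}. As $f\circ u$ is non-increasing and $s_{i-1}<iT<\sigma<s_i$, we obtain from \eqref{energy}
\begin{equation}\label{drop}
f(p_{i-1}^T)-f(p_i^T)\ \ge\ \int_{iT}^{\sigma}\norm{\nabla f(u(s))}\,\norm{u'(s)}\,ds\ \ge\ \varepsilon^2 .
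\end{equation}
Finally, let $T\to\infty$ through the integers. Then $\nabla f(p_i^T)\to0$ by \eqref{slow}. Applying Lemma \ref{lem-PS} successively for $i=0,\dots,d$, we find a subsequence along which each $f(p_i^T)$ converges to a critical value $c_i$. By \eqref{drop},
\[
c_0>c_1>\dots>c_d .
\]
Thus $f$ has at least $d+1$ critical values.\qed

\end{document}
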